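\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Finite distortion and non-compact targets]{Continuity of Orlicz-Sobolev mappings of finite distortion into arbitrary complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We determine all oriented $n$-manifolds $N$, compact or not, such that for every complete metric on $N$ the Orlicz-Sobolev mappings of finite distortion into $N$ are continuous under the divergence condition. There are exactly two obstructions, and both depend only on the proper homotopy type of $N$. One is local at an end of $N$ and produces poles. The other is global, and for compact $N$ it means that the universal cover is a rational homology sphere. This removes the compactness assumption from a theorem of Goldstein and Haj\l{}asz. For example, the interior of a compact manifold with boundary, $n\geq 3$, has the continuity property if and only if no boundary component has a rational homology sphere as its universal cover.
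\end{abstract}

\maketitle

\section{Introduction}

Unless we say otherwise, manifolds are smooth, connected, oriented, without boundary and of dimension $n\geq 2$.

A Sobolev mapping $f$ between two such manifolds has \emph{finite distortion} if at almost every point either $J_f>0$ or $Df=0$. In the Euclidean case, $W^{1,n}$ mappings of finite distortion are continuous, that is, they have a continuous representative \cite{VG}. This remains true in the Orlicz-Sobolev class $W^{1,P}$ if the Young function $P$ satisfies, for some $\alpha\in(n-1,n)$,
\begin{equation}\label{P}
P(2t)\leq CP(t),\qquad t^{-\alpha}P(t)\ \text{is non-decreasing},\qquad \int_1^\infty\frac{P(t)}{t^{n+1}}\,dt=\infty,
\end{equation}
see \cite{IKO}, and see \cite{CC} for more general Young functions. We call $P$ \emph{admissible} if it satisfies \eqref{P} and $P(t)/t^n\to0$ as $t\to\infty$. The model example is
$$
P_0(t)=\frac{t^n}{\log(e+t)}.
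$$

Goldstein, Haj\l{}asz and Pakzad \cite{GHP} extended the $W^{1,n}$ result to compact target manifolds. In the larger classes the topology of the target matters, as Goldstein and Haj\l{}asz showed in \cite[Theorem~3]{GH}.

\begin{theorem}\label{TGH}
Let $M,N$ be Riemannian manifolds, $N$ compact, and let $P$ be admissible. If the universal cover $\tilde N$ is not a rational homology sphere, then all mappings of finite distortion in $W^{1,P}(M,N)$ are continuous. If $\tilde N$ is homeomorphic to $\Sph^n$ (diffeomorphic, when $n=4$), then some are not.
\end{theorem}

Compactness cannot simply be omitted. It was observed in \cite{GHP} that the natural mapping of a ball into the graph of $\log|\log|x||$ belongs to $W^{1,n}$, has positive Jacobian, and is discontinuous. Our aim is to find all manifolds $N$ for which continuity can fail. The answer involves two notions, both defined by continuous mappings and their degrees.

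\begin{definition}\label{DE}
$N$ has a \emph{spherical end} if there are a non-empty compact set $E\subset\B^n$ with $\mathcal H^1(E)=0$ and a proper continuous mapping $g\colon\overline{\B}^n\setminus E\to N$ with the following property. Whenever a ball $B\Subset\B^n$ meets $E$ and $\partial B\cap E=\emptyset$, the degree of $g|_{B\setminus E}$ is non-negative over all unbounded components of $N\setminus g(\partial B)$, and positive over at least one.
\end{definition}

For $E=\{0\}$ this asks for a proper mapping $\Sph^{n-1}\times[0,\infty)\to N$ of positive degree over an end.

A \emph{punctured sphere} is $\Sph^n$ with the interiors of finitely many, possibly zero, disjoint closed balls removed. A \emph{punctured ball} is a punctured sphere with a distinguished \emph{outer} boundary component. The restrictions of a mapping to the boundary components are its \emph{boundary spheres}. The \emph{class} of a mapping $\Sph^{n-1}\to N$ is its free homotopy class, up to reflection of $\Sph^{n-1}$.

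\begin{definition}\label{DS}
$N$ is \emph{dominated by punctured spheres} if there is a family $\F$ of classes such that for every non-empty compact connected $K\subset N$:
\begin{itemize}
\item[(D1)] each class in $\F$ is that of the outer boundary sphere of a mapping of a punctured ball into $N$ whose other boundary spheres belong to $\F$ and miss $K$;
\item[(D2)] some mapping of a punctured sphere into $N$, whose boundary spheres belong to $\F$ and miss $K$, has non-zero degree over $K$.
\end{itemize}
\end{definition}

Thus (D1) says that the spheres in $\F$ can be pushed to infinity. Here is the main result.

\begin{theorem}\label{TA}
For any manifold $N$ the following conditions are equivalent.
\begin{itemize}
\item[a)] For every complete metric on $N$, every Riemannian manifold $M$ and every admissible $P$, all mappings of finite distortion in $W^{1,P}(M,N)$ are continuous.
\item[b)] For every complete metric on $N$, all mappings in $W^{1,P_0}(\B^n,N)$ with almost everywhere positive Jacobian are continuous.
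\item[c)] $N$ has no spherical end and is not dominated by punctured spheres.
\end{itemize}
\end{theorem}

Clearly a) implies b). The implications c)$\Rightarrow$a) and b)$\Rightarrow$c) follow from the next two theorems, which also separate the roles of the two obstructions.

\begin{theorem}\label{TB}
Let $M,N$ be Riemannian manifolds, $N$ complete, let $P$ satisfy \eqref{P}, and let $f\in W^{1,P}(M,N)$ have finite distortion. Assume that $N$ is not dominated by punctured spheres, or that $J_f\in L^1_{\rm loc}$. Then $f$ is continuous as a mapping into the one-point compactification $N\cup\{\infty\}$. The set $f^{-1}(\infty)$ has Hausdorff dimension at most $n-\alpha$, and it is empty unless $N$ has a spherical end.
\end{theorem}

\begin{theorem}\label{TC}
In each of the following cases there are a complete metric on $N$ and a discontinuous $f\in W^{1,P}(\B^n,N)$ with $J_f>0$ almost everywhere.
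\begin{itemize}
\item[a)] $N$ is compact and dominated by punctured spheres, and $P$ is admissible. Here any metric will do, and there is a discontinuous mapping of finite distortion in $W^{1,P}(M,N)$ for every $M$.
\item[b)] $N$ has a spherical end and $P$ is admissible. Here $J_f\in L^1$.
\item[c)] $N$ is non-compact and dominated by punctured spheres, and $P=P_0$.
\end{itemize}
\end{theorem}

For the most common targets the criterion is explicit and holds for each $P$ separately.

\begin{corollary}\label{Cor}
Fix an admissible $P$. The mappings of finite distortion in $W^{1,P}(\B^n,N)$ are continuous for every complete metric on $N$ if and only if:
\begin{itemize}
\item[a)] for compact $N$: its universal cover is not a rational homology sphere;
\item[b)] for the interior $N$ of a compact manifold with non-empty boundary, $n\geq3$: no boundary component has a rational homology sphere as its universal cover;
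\item[c)] for any surface $N$: it is not $\Sph^2$ and has no planar end.
\end{itemize}
For arbitrary $N$, those with locally integrable Jacobian are continuous for every complete metric if and only if $N$ has no spherical end.
\end{corollary}

Part a) covers the compact targets left open by Theorem~\ref{TGH}. The last statement is the sharp form, for all targets, of \cite[Theorem~5]{GH}, which gives continuity when $N$ is compact and the Jacobian is locally integrable.

\begin{remark}
In the non-compact case the metric in Theorem~\ref{TC} cannot be prescribed: $\R^n$ has a spherical end, but the Euclidean metric admits no discontinuous example. In case c) we treat only $P_0$, and hence all $P\leq CP_0$. This suffices for Theorem~\ref{TA}, but we do not know whether c) holds for every admissible $P$.
\end{remark}

Several of our tools come from earlier work. We use Lipschitz truncation \cite{AF} as in \cite{GH}, together with grids in the manner of Bethuel \cite{B}. The idea of hiding a mapping of non-zero degree at a very small scale is from \cite[Section~3.4]{HIMO}. The surgery on preimages goes back to Hopf's theorem on the degree (see \cite{Ep}) and to Stallings \cite{St}. It is close in spirit to Walsh's construction of monotone and open mappings \cite{W}.

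Section~\ref{S2} discusses the two topological conditions, and Section~\ref{S3} contains the facts about Orlicz-Sobolev mappings that we need. In Section~\ref{S4} we deform continuous mappings to mappings with positive Jacobian. Theorem~\ref{TC} is proved in Section~\ref{S5} and Theorem~\ref{TB} in Section~\ref{S6}.

\subsection*{Notation}
The letter $C$ denotes constants that may change from line to line, $|A|$ is the measure of $A$, and $\mathcal M$ is the maximal operator. A subset of $N$ is \emph{unbounded} if its closure is not compact. A sequence of sets \emph{tends to infinity} if it eventually misses each compact set. Triangulations are smooth, $N^{(k)}$ is the $k$-skeleton, and $\mathring e$ is the interior of a simplex $e$.

\section{Spherical ends and punctured spheres}\label{S2}

A closed manifold of dimension $m\geq2$ receives a mapping of non-zero degree from $\Sph^m$ if and only if its universal cover is a rational homology sphere \cite[Theorem~2.1]{GH1}. Taking $K=N$ in (D2), and $\F=\emptyset$ for the converse, we see that for compact $N$ this is exactly domination by punctured spheres. A compact manifold has no spherical end.

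A proper homotopy equivalence has degree $\pm1$ and induces a bijection of ends. Composing with it, and reflecting the domain if necessary, preserves both definitions. Hence the conditions of Theorem~\ref{TA} depend only on the proper homotopy type of $N$.

\begin{proposition}\label{Hur}
Suppose that $N$ is non-compact and has a spherical end or is dominated by punctured spheres. Then for every non-empty compact $K\subset N$ some mapping $\Sph^{n-1}\to N\setminus K$ is non-zero in $H_{n-1}(N\setminus K;\mathbb Z)$.
\end{proposition}

\begin{proof}
Suppose not. If $N$ is dominated by punctured spheres, apply (D2) to a connected compact set containing $K$, and fill the boundary spheres with chains in $N\setminus K$. This gives an $n$-cycle with non-zero multiplicity on $K$, although $H_n(N)=0$.

If $N$ has a spherical end, take $B$ so small that $g(\overline B\setminus E)$ misses $K$, and fill $g|_{\partial B}$ in $N\setminus K$. This gives a locally finite $n$-cycle with multiplicity zero on $K$ and positive multiplicity elsewhere. That is impossible, since $N$ is connected.
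\end{proof}

\begin{lemma}\label{surf}
Let $n=2$. If $N$ is dominated by punctured spheres, it has genus zero. Moreover, $N$ has a spherical end if and only if it has a planar end, and then $g$ in Definition~\ref{DE} can be taken to be an orientation preserving smooth embedding.
\end{lemma}

\begin{proof}
Suppose that an open subset of $\Sph^2$ is mapped properly and with non-zero degree onto a connected open set $V\subset N$. We may assume the mapping to be smooth. If $V$ had a handle, it would carry compactly supported closed $1$-forms with $\int\xi\wedge\zeta\neq0$. Their pull-backs would be closed forms on $\Sph^2$ with the same property, which is absurd. So $V$ has genus zero. In the first case this applies to every connected $V\Subset N$, and in the second to an unbounded component of $N\setminus g(\partial B)$.

Conversely, by the classification of surfaces \cite{R}, a planar end has a neighborhood diffeomorphic to $\overline\B^2\setminus E$, where $E$ is a closed subset of a Cantor set of zero length.
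\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}, assuming Theorems~\ref{TB} and~\ref{TC}]
Parts a) and c) follow from the discussion above, and the last statement is immediate. For b), suppose first that the universal cover of a boundary component $\Gamma$ is a rational homology sphere. Then there is $\phi\colon\Sph^{n-1}\to\Gamma$ of positive degree, and $\phi\times\mathrm{id}$ maps $\Sph^{n-1}\times[0,\infty)$ properly onto a collar of $\Gamma$. So $N$ has a spherical end. If there is no such $\Gamma$, every $(n-1)$-sphere in a collar is null-homologous there, and Proposition~\ref{Hur} excludes both obstructions.
\end{proof}

Thus continuity holds for every complete metric on $\Sph^k\times\R^{n-k}$, $1\leq k\leq n-2$, and on the manifold underlying any finite volume hyperbolic space form of dimension $n\geq3$. The next example shows that the second obstruction is needed for non-compact manifolds too, and that the answer depends on torsion.

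\begin{example}
Let $W_m$ be a closed simply connected $5$-manifold with $H_2(W_m)=\mathbb Z_m\oplus\mathbb Z_m$, see \cite{Sm}. Let $N=W_2\#W_3\#\cdots$ be the connected sum with one end. The $m$-th connecting sphere bounds a simply connected rational homology ball. By Serre's theorem a non-zero multiple of the sphere is null-homotopic in that ball. The null-homotopies give (D2), with $\F$ consisting of the trivial class.

On the other hand, a spherical end would have a fixed degree $d>0$ over all summands $W_m$ with $m$ large. Collapsing the other summands would give a mapping $\Sph^5\to W_m$ of degree $d$. Then $dH_2(W_m)=0$ by Poincar\'e duality, so $m$ would divide $d$ for all large $m$. Hence $N$ has no spherical end.
\end{example}

\section{Orlicz-Sobolev mappings}\label{S3}

A Young function is convex and strictly increasing, with $P(0)=0$. A complete Riemannian manifold $N$ embeds isometrically as a closed subset of some $\R^\nu$, see \cite{Mu}. We fix such an embedding. The class $W^{1,P}(M,N)$ consists of those $f\in W^{1,1}_{\rm loc}(M,\R^\nu)$ with values in $N$ almost everywhere and with $\int_MP(|Df|)<\infty$.

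In this section $P$ satisfies \eqref{P}. A \emph{box} is a product of $n$ compact intervals. The following lemma is contained in \cite[Sections~3.1 and~4]{GH}; see also \cite[Proposition~4.7]{HIMO}.

\begin{lemma}\label{trunc}
Let $Q$ be a box and $f\in W^{1,P}(Q,\R^\nu)$. Then $f\in W^{1,\alpha}$, and there are $t_i\nearrow\infty$ such that
$$
\eps_i:=t_i^{n-\alpha}\int_{\{|Df|>t_i\}}|Df|^\alpha\to0 .
$$
The sets $Z_i=\{\mathcal M|Df|>2t_i\}$ satisfy $t_i^n|Z_i|\leq C\eps_i$, and there are $Ct_i$-Lipschitz mappings $u_i\colon Q\to\R^\nu$ equal to $f$ almost everywhere in $Q\setminus Z_i$.
\end{lemma}

Now let $f\in W^{1,P}(\Omega,N)$, $\Omega\subset\R^n$. A suitable sequence of mollifications of $f$ converges locally in $W^{1,\alpha}$ on almost every coordinate hyperplane. Since $\alpha>n-1$, it converges there locally uniformly. We represent $f$ by the limit, and call a hyperplane \emph{good} if this convergence holds on it and the limit has values in $N$. Since $N$ is closed, almost every coordinate hyperplane is good. A box in $\Omega$ is \emph{good} if its faces lie in good hyperplanes.

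\begin{lemma}\label{grid}
Let $Q$ be a good box and $\eta>0$. For all large $i$, good hyperplanes divide $Q$ into boxes $q$ with edges comparable to $h=\eta/t_i$ such that
$$
\osc_{\partial q}f+\sup_{\partial q}|f-u_i|\leq C\eta ,
$$
where $C$ does not depend on $\eta$ or $i$.
\end{lemma}

\begin{proof}
By Fubini's theorem we can choose the hyperplanes $H$, at distances comparable to $h$, so that
$$
\int_{H\cap Q\cap\{|Df|>t_i\}}|Df|^\alpha\leq Ch^{-1}\eps_it_i^{\alpha-n}.
$$
By Morrey's inequality, the oscillation of $f$ on a face of $q$ lying in such a hyperplane is at most
\begin{equation}\label{osc}
Cht_i+C(\eta^{\alpha-n}\eps_i)^{1/\alpha}\leq C\eta
\end{equation}
for large $i$. On faces lying in $\partial Q$ we use uniform continuity of $f|_{\partial Q}$.

H\"older's inequality bounds $h|q|^{-1}\int_q|Df|$ by \eqref{osc} as well. Since $|Z_i|\leq C\eps_i\eta^{-n}h^n$, the function $f-u_i$ vanishes on at least half of $q$. The Poincar\'e and trace inequalities now bound the mean of $|f-u_i|$ over $\partial q$ by $C\eta$. Both $f$ and $u_i$ oscillate by at most $C\eta$ on $\partial q$, and the lemma follows.
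\end{proof}

For each closed coordinate ball $\Delta\subset N$ fix a smooth mapping $\theta_\Delta\colon N\to\Sph^n$ that is constant outside $\inter\Delta$ and maps $\inter\Delta$ diffeomorphically onto the complement of that constant, preserving orientation. If $J_f\geq0$, put
$$
\mu(U,\Delta)=\frac1{|\Sph^n|}\int_UJ_{\theta_\Delta\circ f}\in[0,\infty].
$$
This is positive exactly when $J_f>0$ on a subset of $U\cap f^{-1}(\inter\Delta)$ of positive measure.

\begin{lemma}\label{punct}
Suppose that $J_f\geq0$ almost everywhere. Let $Q$ be a good box and let $K\subset N$ be compact. Then there are continuous mappings $\psi_i$ of punctured balls into $N$ whose outer boundary sphere is $f|_{\partial Q}$, and whose other boundary spheres miss $K$ and have the form $f|_{\partial q}$ with $q$ a good box. Given finitely many closed coordinate balls $\Delta\subset\inter K\setminus f(\partial Q)$, we can arrange that the degree of $\psi_i$ over each $\Delta$ tends to $\mu(Q,\Delta)$.
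\end{lemma}

\begin{proof}
Let $\pi$ be the nearest point projection onto $N$, which is smooth near $K$. Apply Lemma~\ref{grid} with a small fixed $\eta$, and put $\psi_i=f$ on the boundaries of all boxes $q$. If $f(\partial q)$ meets $K$, extend $\psi_i$ to $q$ by coning in $\R^\nu$ and composing with $\pi$. Otherwise remove a smaller concentric box from $q$ and extend $\psi_i$ to the remaining shell, constant along rays.

For small $\delta>0$ define $\Theta$ on the $\delta$-neighborhood of $N$ as $\theta_\Delta\circ\pi$ near $\Delta$ and as the constant value of $\theta_\Delta$ elsewhere. It is smooth, with bounded derivative. If $\eta$ is small enough, then $\Theta\circ u_i$ is defined on $Q$, and it is constant on $\partial Q$ and on the boxes of the second kind. On the boxes of the first kind it is $C\eta$-close to $\theta_\Delta\circ\psi_i$. Extend the latter by its constant value to all of $Q$. The two mappings $Q/\partial Q\to\Sph^n$ are then homotopic, so the degree of $\psi_i$ over $\Delta$ equals
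\begin{equation}\label{deg}
\frac1{|\Sph^n|}\int_QJ_{\Theta\circ u_i}=\frac1{|\Sph^n|}\int_{Q\setminus Z_i}J_{\theta_\Delta\circ f}+O(t_i^n|Z_i|).
\end{equation}
By monotone convergence this tends to $\mu(Q,\Delta)$.
\end{proof}

\section{Mappings with positive Jacobian}\label{S4}

\begin{proposition}\label{model}
{\rm a)} If $N$ is compact and dominated by punctured spheres, there is a Lipschitz mapping of $\Sph^n$ onto $N$ with almost everywhere positive Jacobian.

{\rm b)} If $N$ has a spherical end, there are a non-empty compact set $E\subset\B^n$ with $\mathcal H^1(E)=0$ and a proper, locally Lipschitz $G\colon\overline\B^n\setminus E\to N$ with $J_G>0$ almost everywhere.
\end{proposition}

For $n=2$ this follows from Lemma~\ref{surf}, so in this section $n\geq3$. We begin with the standard ambient surgery on a transverse preimage.

\begin{lemma}\label{surg}
Let $Z\subset N$ be closed and let $T=\R^k\times\R^{n-k}$, $0\leq k<n$, be a chart with $Z\cap T=\R^k\times\{0\}$. Let $w\colon T\to\R^{n-k}$ be the projection, and let $V\supset T$ be open. Let $g\colon X\to N$ be a smooth mapping of an $n$-manifold, transverse to $Z\cap T$, and let $\beta\colon[0,1]\to X$ be an embedded arc meeting $g^{-1}(Z)$ only at its ends.

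Assume that near $0$ and $1$ the path $g\circ\beta$ agrees with a path $\zeta$ in $T$ such that $w(\zeta(s))=(s(1-s),0)$, and that the remaining parts of the two paths are homotopic in $V\setminus Z$. If $k=0$, assume that $J_g$ has opposite signs at the ends of $\beta$.

Then $g$ can be changed in an arbitrarily small neighborhood of $\beta$, with new values in $V$, so that transversality is kept and $g^{-1}(Z)$ changes only as follows. For $k=0$ the two ends of $\beta$ disappear. For $k\geq1$ the sheets through them are joined by a tube. The new mapping sends $\beta$ into $T\cap\{w_1<0\}$.
\end{lemma}

\begin{proof}
Deforming $g$ in a thin tube around the middle part of $\beta$, we may assume that $g\circ\beta=\zeta$. Near each end, $w\circ g$ is a submersion. So there are local coordinates $(s,x',x'')\in\R\times\R^{n-k-1}\times\R^k$, with $\beta$ as the $s$-axis, in which
$$
w\circ g=(s(1-s),x').
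$$
The two charts extend to one tubular chart around $\beta$ provided that they have the same orientation. For $k\geq1$ we arrange this by reflecting $x''$, and for $k=0$ it is the sign assumption. Both sides of the formula agree and are non-zero on the middle part of $\beta$. Interpolating, we can therefore make it valid in a thin tube without creating zeros.

Now subtract $\rho(s)\chi(|x'|^2+|x''|^2)$ from the first component. Here $\rho,\chi\geq0$ are cut-off functions that keep the change inside the tube, $\rho=1$ on $[0,1]$, $\chi(0)=1$, and $\chi$ is non-increasing with $\chi'<0$ where $\chi=1/4$. The new zero set is
$$
\{x'=0,\ s(1-s)=\chi(|x''|^2)\}.
$$
It is regular and has the stated form.
\end{proof}

\begin{lemma}\label{cone}
Let $A$ be a compact connected oriented $k$-manifold with corners, $\partial A\neq\emptyset$, and let $e$ be an oriented $k$-simplex. Every Lipschitz $\phi\colon\partial A\to\partial e$ with almost everywhere positive Jacobian extends to a Lipschitz mapping $A\to e$ with almost everywhere positive Jacobian. For $k=1$ the assumption means that $\phi$ preserves the boundary orientations.
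\end{lemma}

\begin{proof}
After bi-Lipschitz changes of variables, $A$ has smooth boundary and $e$ is the unit ball. Fix a metric on $A$ and solve $\Delta v=-1$ with $v|_{\partial A}=0$. By Hopf's lemma $\nabla v$ points strictly inward. Its flow $\varphi_s$, $s\geq0$, maps $A$ into itself and multiplies volumes by $\exp(-s)$. So $A_\infty=\bigcap_s\varphi_s(A)$ is a compact null set.

The mapping $(z,s)\mapsto\varphi_s(z)$ is a diffeomorphism of $\partial A\times[0,\infty)$ onto $A\setminus A_\infty$. By Gronwall's inequality, the derivative of its inverse is at most $C\exp(Cs)$. For large $L$, the required extension sends $\varphi_s(z)$ to $\exp(-Ls)\phi(z)$ and $A_\infty$ to $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model}]
We prove b) and indicate at the end the simplifications for a). Let $g$ and $E$ be as in Definition~\ref{DE}, and let $X=\overline\B^n\setminus E$. Since $\mathcal H^1(E)=0$, the set $E$ separates no ball. Merging overlapping balls of a cover, we can also cover $E$ by finitely many open balls with disjoint closures and arbitrarily small sum of radii.

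Triangulate $N$. We may assume that $g$ is smooth and transverse to all simplices. A statement holds for \emph{distant} simplices if it holds for all but finitely many. For distant $e$, the set $X_e=g^{-1}(e)$ is a compact manifold with corners of dimension $\dim e$, with boundary $g^{-1}(\partial e)$. We orient it so that $g$ respects normal orientations.

We shall change $g$ so that, for distant $e$, the set $X_e$ consists of points with $J_g>0$ if $\dim e=0$, and has no closed component if $\dim e>0$. The simplices are treated in order of dimension. After dimension $k$, we restore transversality to the higher simplices by a small perturbation that vanishes near $g^{-1}(N^{(k)})$.

\smallskip
\emph{Step 1: vertices.} Exhaust $N$ by compact sets $K_j\supset g(\partial\B^n)$ whose complements have only unbounded components. For a vertex $y\notin K_1$, take the largest $j$ with $y\notin K_j$, and let $V$ be the component of $N\setminus K_j$ containing $y$.

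Let $U$ be a component of $g^{-1}(V)$. The proper mapping $g\colon U\to V$ has non-negative degree. Indeed, cover $E$ by disjoint balls $B$ so small that $g(\overline B\setminus E)$ misses $K_j$. Each $B\setminus E$ lies in $U$ or misses it. At a point of $V$ far enough out, the degree is the sum of the non-negative degrees of those that lie in $U$.

Lift $g|_U$ to the covering $V'\to V$ corresponding to $g_*\pi_1(U)$. The lift is proper, and its degree is again non-negative; it is zero if there are infinitely many sheets. So the negative preimages of $y$ in $U$ can be paired with distinct positive ones that have the same image in $V'$. The lift is surjective on $\pi_1$. Hence each pair can be joined by an arc in $U$ whose image is null-homotopic in $V$.

As $n\geq3$, we may take all these arcs embedded and disjoint, with interiors missing $g^{-1}(N^{(0)})$, and removing the vertices does not change $\pi_1(V)$. Lemma~\ref{surg} cancels all the pairs. The sets $V$ tend to infinity with $y$, so the changes are locally finite and $g$ stays proper.

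If $B$ is as in Definition~\ref{DE}, the arcs of distant vertices miss $\partial B$. So the signed number of preimages in $B$ of a distant vertex has not changed. It follows that the preimages of vertices accumulate at every point of $E$.

\smallskip
\emph{Step 2: simplices of dimension $k$, $1\leq k\leq n-1$.} Call a component of $X_e$ \emph{rooted} if it contains a preimage of a vertex. The degree of a component over a distant simplex $e$ equals the number of preimages in it of any one vertex of $e$, because all these preimages are positive. Hence a rooted component of $X_e$ contains a rooted component of $X_{e'}$ for every face $e'$ of $e$.

Let $S$ be a closed component of $X_e$, where $e$ is a distant $k$-simplex. Join $S$ by a path $\gamma$ to an interior point of a rooted component $R_0$ over an $n$-simplex $c_0$. The sets $S$ approach $E$, where the preimages of vertices accumulate. So we can choose the paths $\gamma$ with diameters tending to zero, and then their images tend to infinity.

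After its initial point, a generic $\gamma$ misses $g^{-1}(N^{(n-2)})$ and crosses the preimages of $(n-1)$-simplices transversally. Its image passes through $n$-simplices $c_m\supset e,\ c_{m-1},\dots,c_0$, going from $c_i$ to $c_{i-1}$ through a common face $\tau_i$.

We now prolong $\gamma$ so that its image passes through the same simplices and faces in reverse order. The component $R_0$ contains a rooted component of $X_{\tau_1}$. Crossing it, we enter a rooted component $R_1$ of $X_{c_1}$. We continue in this way up to $R_m$, and end on a rooted component $A\subset R_m$ of $X_e$. Call the whole path $\beta$. Since $g$ is proper, these paths form a locally finite family. We may take them embedded and disjoint.

Let $k\leq n-2$. Choose the chart $T$ of Lemma~\ref{surg} around $\mathring e$, inside the star of $e$, with the positive $w_1$-axes in $\mathring c_m$. Choose the two ends of $\beta$ in the form required there, which is possible by transversality. The middle part of $g\circ\beta$ is homotopic to a path in $\mathring c_m$ within the union of the sets $\mathring c_i$ and $\mathring\tau_i$, and this union misses $Z=N^{(k)}$. So the lemma joins $S$ to $A$.

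Let $k=n-1$. First apply the lemma to the part of $\beta$ between its two crossings of $X_{\tau_1}$, which is mapped into $c_0$. Afterwards this part is mapped into $\mathring c_1$. Then apply it to the part between the two crossings of $X_{\tau_2}$, and so on. The last application, to the whole arc, joins $S$ to $A$.

We do this for all $S$ simultaneously. The new values lie in the stars of the simplices visited, so $g$ stays proper. Nothing changes near $g^{-1}(N^{(k-1)})$. For $k\geq2$, tubes can only merge components. For $k=1$, each circle $S$ is joined by exactly one band to an arc, and the result is an arc. Thus no closed component remains over distant $k$-simplices.

There is none over $n$-simplices either, because $X$ is connected and non-compact.

\smallskip
\emph{Step 3: the new mapping.} On preimages of distant vertices put $G=g$. By induction on $\dim e$, Lemma~\ref{cone} extends $G$ from $\partial X_e$ to a Lipschitz mapping $X_e\to e$ with almost everywhere positive Jacobian. We get a locally Lipschitz mapping on $W\setminus E$, where $W$ is a neighborhood of $E$. It tends to infinity at $E$ because $G(X_e)\subset e$. Its restriction to a small ball that meets $E$, with boundary missing $E$, proves b).

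For a), start with $g\colon X=\Sph^n\to N$ of positive degree and take $V=N$, $U=X$ in Step 1. Every vertex has preimages, there are finitely many arcs, and no simplex needs to be excluded. The resulting $G$ has positive degree, so it is onto.
\end{proof}

\section{Discontinuous mappings}\label{S5}

\subsection{Compact targets}
By \cite[Section~3.4]{HIMO} and \cite[Section~5]{GH}, there is $F\in W^{1,P}(M,\Sph^n)$ of finite distortion whose essential image on every neighborhood of a certain point is $\Sph^n$. For $M=\B^n$ it has $J_F>0$ almost everywhere. Let $\phi$ be given by Proposition~\ref{model}~a). By the area formula, preimages under $F$ of null sets are null within $\{J_F>0\}$. So the chain rule applies there, and $J_{\phi\circ F}>0$ almost everywhere on that set. Elsewhere $D(\phi\circ F)=0$ almost everywhere. Thus $\phi\circ F$ proves Theorem~\ref{TC}~a).

\subsection{Spherical ends}
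The metrics in the non-compact case come from the following lemma.

\begin{lemma}\label{stretch}
Let $H_j\subset\B^n$ be non-empty finite unions of disjoint closed round balls, with $H_{j+1}\subset\inter H_j$, and let $X=\overline\B^n\setminus\bigcap_jH_j$. Let $G\colon X\to N$ be locally Lipschitz, with $G(\partial H_j)$ tending to infinity. Let $R\geq0$ be an increasing function such that $R(t)/t^n\to0$ and $R(t)\geq ct$ for $t\geq1$, where $c>0$.

Then there are a complete metric on $N$, a non-empty compact set $E'$ with $\mathcal H^1(E')=0$, and an orientation preserving, locally bi-Lipschitz homeomorphism $h\colon\overline\B^n\setminus E'\to X$ such that
$$
G\circ h\in W^{1,1}(\B^n,N),\qquad\int_{\B^n}R(|D(G\circ h)|)<\infty .
$$
The mapping $h$ is the identity outside $H_1$ and is smooth off a locally finite family of spheres. If $G$ is proper, we can also have $J_{G\circ h}\in L^1$.
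\end{lemma}

\begin{proof}
Let $A_j$ be the union of the shells $B\setminus\inter(\vartheta_jB)$ over the balls $B$ of $H_j$. We take $\vartheta_j$ so close to $1$ that $A_j$ misses $H_{j+1}$ and the sets $G(A_j)$ tend to infinity. After passing to a subsequence, there is a smooth proper function $\rho\colon N\to[0,\infty)$ that is constant near each $G(A_j)$. Fix any metric $\mathfrak g_0$ on $N$. For every smooth $\lambda\colon N\to(0,1]$ the metric
$$
\mathfrak g_\lambda=d\rho^2+\lambda^2\mathfrak g_0
$$
is complete, since $|d\rho|\leq1$ in it, and $\mathfrak g_\lambda\leq\mathfrak g_1$.

We define $h$ inductively, starting with the identity outside $H_1$, with $s_0=1$, and with the balls of $H_1$ as the first generation. Suppose that a ball $B'$ of generation $j$ is a copy, scaled by $s_{j-1}$, of a ball $B$ of $H_j$. Let $h$ map $B'\setminus\delta_jB'$ radially onto $B\setminus\vartheta_jB$. Identify $\delta_jB'$ with $\vartheta_jB$ by a dilation, whose ratio is $s_j=s_{j-1}\delta_j/\vartheta_j$. This defines $h$ on the copy of $\vartheta_jB\setminus H_{j+1}$ and determines the balls of generation $j+1$.

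Let $L_j$ bound $|DG|$ on $H_j\setminus\inter H_{j+1}$ with respect to $\mathfrak g_1$. The copies just defined contribute at most $|\B^n|s_j^nR(L_j/s_j)$ to the integral. Choose $\delta_j$ so small that this quantity, and the sum of the radii in generation $j+1$, are less than $2^{-j}$. Then the set $E'$ of points lying in balls of all generations has zero length.

Having chosen all $\delta_j$, take $\lambda$ so small on $G(A_j)$ that $|D(G\circ h)|\leq1$ on $h^{-1}(A_j)$. The integral is now finite. The mapping $G\circ h$ is locally absolutely continuous on all lines missing $E'$ and has integrable derivative, so it belongs to $W^{1,1}$.

Finally, the volume form of $\mathfrak g_\lambda$ is at most $\lambda^{n-1}$ times that of $\mathfrak g_1$. If $G$ is proper and $\lambda$ decays fast enough, then $\int|J_{G\circ h}|=\int_X|J_G|<\infty$.
\end{proof}

The set $E$ in Proposition~\ref{model}~b) has the form $\bigcap H_j$. Lemma~\ref{stretch} with $R=P$ gives a mapping $G\circ h\in W^{1,P}(\B^n,N)$ with almost everywhere positive, integrable Jacobian that tends to infinity at $E'$. This proves Theorem~\ref{TC}~b).

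\subsection{Non-compact manifolds dominated by punctured spheres}
We now prove Theorem~\ref{TC}~c). For $n=2$ it follows from b) and Lemma~\ref{surf}, so let $n\geq3$. We first construct a mapping with non-negative Jacobian. Then we make the Jacobian positive by repeatedly inserting small copies of that mapping into itself.

Add the trivial class to $\F$. Triangulate $N$, and let $Y$ be the set of barycenters of the $n$-simplices. A continuous mapping is \emph{positive over $Y$} if its boundary spheres miss $Y$ and it is an orientation preserving diffeomorphism near each preimage of a point of $Y$.

\begin{lemma}\label{fill}
Let $\sigma\colon\Sph^{n-1}\to N\setminus Y$ belong to $\F$, and let $K$ be a finite connected subcomplex. Then $\sigma$ is the outer boundary sphere of a mapping of a punctured ball that is positive over $Y$, attains every point of $Y\cap K$, and whose other boundary spheres belong to $\F$ and miss $K$.
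\end{lemma}

\begin{proof}
Let $\psi$ be given by (D1), with outer boundary sphere $\sigma$, and let $\phi$ be given by (D2), with degree $d>0$ over $K$. Take both in general position with respect to $Y$. Let $L$ be a finite connected subcomplex containing $K$ and both images, and let $p\colon\tilde N\to N$ be the universal covering. Punctured spheres are simply connected, so their mappings lift to $\tilde N$.

The components of $p^{-1}(L)$ are compact. To see this, apply (D2) to $L$ and lift the mapping. The degree of the lift is constant on each component and non-zero on one of them. That component lies in the compact image of the lift, and the others are its translates.

Fix a component $\tilde L$, with finite stabilizer $\Gamma$ in the deck group, and lifts $\tilde\psi,\tilde\phi$ with values in $\tilde L$. Form the connected sum of $\tilde\psi$ with $m$ copies of each $\gamma\tilde\phi$, $\gamma\in\Gamma$. Map the connecting necks along paths in $\tilde L\setminus p^{-1}(Y)$. At each $\tilde y\in\tilde L\cap p^{-1}(Y\cap K)$ the degree of the sum is $\deg(\tilde\psi,\tilde y)+md$, which is positive for large $m$. The other points of $p^{-1}(Y\cap K)$ are not attained.

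Since $\tilde N$ is simply connected, Lemma~\ref{surg} with $Z=p^{-1}(Y)$ cancels all negative preimages of these points $\tilde y$. Project to $N$, and remove small balls around the remaining negative preimages, which lie over $Y\setminus K$. The new boundary spheres are null-homotopic and miss $K\cup Y$.
\end{proof}

Call $F\in W^{1,1}(\Omega,N)$ \emph{regular} if it is smooth on an open subset of full measure and $J_F\geq0$ almost everywhere. Put
$$
R(t)=\frac{t^n}{\log^{1/2}(e+t)} .
$$

\begin{lemma}\label{Phi}
There are a complete metric on $N$ and a regular $\Phi\colon\B^n\to N$, constant near $\partial\B^n$, such that $\int R(|D\Phi|)<\infty$. Moreover, there is an open set $\Omega_0\subset\B^n$ such that $J_\Phi>0$ almost everywhere outside $\Omega_0$, and $\Phi$ is essentially unbounded on $\B^n\setminus\Omega_0$.
\end{lemma}

\begin{proof}
Exhaust $N$ by finite connected subcomplexes $K_j$. Apply Lemma~\ref{fill} to a generic constant $\sigma$ and $K_1$. Then apply it to each new boundary sphere and $K_2$, and so on, taking all holes round. This gives sets $H_j$ and $X$ as in Lemma~\ref{stretch}, and a mapping $g\colon X\to N$ that is positive over $Y$, attains every point of $Y$, and satisfies $g(\partial H_j)\cap K_j=\emptyset$. Each $H_j$ is non-empty, since otherwise we would have a mapping of positive degree from $\Sph^n$ to the non-compact manifold $N$. By a fine approximation, we may assume that $g$ is smooth, constant near $\partial\B^n$, and transverse to the barycentric subdivision.

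Choose disjoint closed neighborhoods $B_x$ of the points $x\in g^{-1}(Y)$, forming a locally finite family in $X$. We require that $g$ map $B_x$ diffeomorphically onto a small homothetic copy, centered at $g(x)$, of the simplex $c$ containing $g(x)$. On $B_x$ let $G$ be $g$ followed by the homothety onto $c$. Elsewhere let $G$ be $g$ followed by the radial projection $N\setminus Y\to N^{(n-1)}$.

Then $G$ is locally Lipschitz and smooth off a closed null set. Its Jacobian is positive in the sets $B_x$ and vanishes almost everywhere else. The points $G(z)$ and $g(z)$ always lie in a common simplex, so $G(\partial H_j)$ tends to infinity. Take $\Phi=G\circ h$ from Lemma~\ref{stretch}, and let $\Omega_0$ be the complement of $E'\cup\bigcup_xh^{-1}(B_x)$.
\end{proof}

We keep this metric from now on. Let $\kappa\colon\R^n\to N$ be an orientation preserving chart. For $a$ in a bounded set and orthogonal $O$ with $\det O=-1$, there are regular mappings $\Psi_{a,O}\colon[-1,1]^n\to N$ such that
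\begin{equation}\label{Psi}
\Psi_{a,O}(z)=\kappa(a+Oz)\ \text{ on the boundary},\qquad\int R(|D\Psi_{a,O}|)\leq C .
\end{equation}
To construct them, extend $\Phi$ by a constant to $\Sph^n=\R^n\cup\{\infty\}$. After a M\"obius change of variables, it is an orientation preserving embedding near $[-1,1]^n$. Precompose it with $x\mapsto O_0x/\|x\|_\infty^2$, where $O_0$ is a coordinate reflection. Then compose with a compactly supported diffeomorphism of $N$ that carries $\Phi|_{[-1,1]^n}$ to $z\mapsto\kappa(a+OO_0z)$. Such diffeomorphisms exist by the disc theorem \cite[Chapter~8]{H}. The parameters range over a compact set, so their derivatives can be bounded uniformly.

\begin{lemma}\label{cube}
Let $A$ be an affine mapping of a cube $q$ of side $2\ell$ into a fixed bounded subset of $\R^n$, with $|DA|\leq L$ and $\det DA\leq0$. Assume that the edges of $q$ are eigenvectors of $(DA)^TDA$. If $\ell$ is small in terms of $L$, there is a regular $F\colon q\to N$ equal to $\kappa\circ A$ on $\partial q$ and such that
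$$
\int_qP_0(|DF|)\leq C\ell^n\log(1/\ell).
$$
The constant $C$ does not depend on $\ell$ or $A$.
\end{lemma}

\begin{proof}
We may assume that $q=[-\ell,\ell]^n$ and $A(x)=a+OSx$, where $O$ is orthogonal, $\det O=-1$, and $S$ is diagonal with entries in $[0,L]$. Write $x=tz$ with $t=\|x\|_\infty$, and put
$$
b=(L+1)\ell<1,\qquad\delta=\ell\exp(-\ell^{-2n}).
$$
Let $S_t$ depend affinely on $t$, with $S_\ell=\ell S$ and $S_{\ell/2}=bI$. Define
$$
F(x)=\begin{cases}
\kappa(a+OS_tz),&\ell/2\leq t\leq\ell,\\
\kappa(a+bOz),&\delta\leq t\leq\ell/2,\\
\kappa(a+(b\delta/t)Oz),&b\delta\leq t\leq\delta,\\
\Psi_{a,O}(x/(b\delta)),&t\leq b\delta.
\end{cases}
$$
In the first three regions, the diagonal matrix applied to $z$ has non-negative entries that do not increase with $t$. As $\det O=-1$, we get $J_F\geq0$.

In the first region $|DF|\leq C$. In the second $|DF|\leq C\ell/t$, which contributes at most
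$$
C\ell^n\log\log(\ell/\delta)\leq C\ell^n\log(1/\ell).
$$
In the third $|DF|\leq Cb\delta/t^2$. This bound is at least $b/\delta$ and has bounded $L^n$ norm there, so the contribution is at most $C/\log(b/\delta)\leq C\ell^{2n}$.

For the fourth region we use the inequality
$$
r^nP_0(s/r)\leq C\,\frac{1+R(s)}{\log^{1/2}(1/r)},\qquad s\geq0,\quad 0<r<1/2 .
$$
It is clear for $s\leq\sqrt r$. For $s\geq\sqrt r$ it holds because $\log(e+s/r)$ is at least $\log(e+s)$ and at least $\frac12\log(1/r)$. With $r=b\delta$, it shows together with \eqref{Psi} that the contribution is at most $C\ell^n$.
\end{proof}

\begin{lemma}\label{step}
Let $F$ be regular on a bounded open set $\Omega\subset\R^n$, with $\int_\Omega P_0(|DF|)<\infty$, and let $\eps>0$. Then there are a regular $F'$ with $F'-F\in W^{1,1}_0(\Omega)$ and an open set $\Omega'\subset\Omega$ with $|\Omega'|<\eps$, such that $J_{F'}>0$ almost everywhere in $\Omega\setminus\Omega'$ and
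$$
\int_\Omega P_0(|DF'|)\leq\int_\Omega P_0(|DF|)+\eps .
$$
\end{lemma}

\begin{proof}
Up to a null set, $\Omega$ is a countable union of non-overlapping closed cubes on each of which $F=\kappa\circ u$, for some chart $\kappa$ and smooth $u$. We may treat the cubes separately, with summable errors. So consider one such cube $Q$; the constants below may depend on $Q$, $\kappa$ and $u$.

Divide $Q$ into cubes $q$ of small side $\eta$. Since $J_u\geq0$, there are affine mappings $A_q$ with positive determinant such that $|A_q-u|\leq C\eta^2$ and $|DA_q-Du|\leq C\eta$ on $q$. Let $q'\subset q$ be the concentric closed cube of side $\eta-\eta^{3/2}$. Put $F'=\kappa\circ A_q$ on $q'$. The integral of $P_0(|DF'|)$ over all the cubes $q'$ tends to $\int_QP_0(|DF|)$ as $\eta\to0$.

The mapping equal to $A_q$ on $q'$ and to $u$ on $\partial q$ has a $C$-Lipschitz extension to the shell $U=\inter q\setminus q'$. Take a Whitney triangulation of $U$, by uniformly non-degenerate simplices with diameters comparable to their distance from $\partial U$. Replace the extension by its piecewise affine interpolant. This is still $C$-Lipschitz and has the same boundary values.

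On simplices where the interpolant has positive determinant, let $F'$ be its composition with $\kappa$. Decompose each other simplex into Whitney cubes aligned as in Lemma~\ref{cube}, and apply that lemma to every cube. In a simplex of diameter $d$, the sum of $\ell^n\log(1/\ell)$ over these cubes is at most $Cd^n\log(1/d)$. Hence
$$
\int_UP_0(|DF'|)\leq C\int_U\log\frac1{\dist(x,\partial U)}\,dx\leq C\eta^{n+1/2}\log(1/\eta).
$$
The sum over all shells is $O(\eta^{1/2}\log(1/\eta))$, and their total measure is $O(\eta^{1/2})$. Take $\eta$ small and let $\Omega'$ be the union of the shells.

All replacements preserve boundary values, and the $L^1$ norms of their derivatives are summable. So $F'-F\in W^{1,1}_0(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}~c)]
Start with $F_0=\Phi$ and $\Omega_0$ from Lemma~\ref{Phi}. Apply Lemma~\ref{step} to $F_j$ on $\Omega_j$, with $\eps=2^{-j}$, to get $F_{j+1}$ and $\Omega_{j+1}\subset\Omega_j$. The integrals $\int P_0(|DF_j|)$ are bounded, so the derivatives are uniformly integrable. Also $F_i=F_j$ outside $\Omega_j$ for $i\geq j$, and $|\Omega_j|\to0$. Therefore $F_j$ converges in $W^{1,1}$ to a mapping $f$, and $f\in W^{1,P_0}(\B^n,N)$ by Fatou's lemma.

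Outside $\Omega_j$ we have $J_f=J_{F_j}>0$ almost everywhere, so $J_f>0$ almost everywhere in $\B^n$. Finally, $f=\Phi$ outside $\Omega_0$. Hence $f$ is essentially unbounded on a compact subset of $\B^n$, and it has no continuous representative.
\end{proof}

\section{Proof of Theorem~\ref{TB}}\label{S6}

The statement is local, so we work in a bounded chart of $M$ in which $J_f$ is integrable if it is assumed locally integrable. Let $\F$ consist of the classes of $f|_{\partial Q}$ for all good boxes $Q$. By Lemma~\ref{punct} this family satisfies (D1). If $N$ is not dominated by punctured spheres, then (D2) fails for some compact connected set $K_0$. Otherwise $J_f$ is integrable, and we let $K_0$ be a point.

Let $D\subset N$ be either a closed coordinate ball or, if $N$ is non-compact, a set $N\setminus\inter L$, where $L$ is a compact connected smooth domain with $K_0\subset\inter L$. In both cases $N\setminus D$ is connected. We claim that for all sufficiently small good boxes $Q$,
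\begin{equation}\label{max}
f(\partial Q)\subset\inter D\quad\Longrightarrow\quad f\in D\ \text{ almost everywhere in }Q .
\end{equation}

Fix a closed coordinate ball $\Delta_0\subset N\setminus D$, and suppose that \eqref{max} fails for $Q$. The Sobolev function $\dist(f,D)$ has zero trace on $\partial Q$ and does not vanish almost everywhere. So $Df\neq0$ on a subset of $Q\setminus f^{-1}(D)$ of positive measure. By finite distortion, $J_f>0$ almost everywhere on that subset. Hence $\mu(Q,\Delta)>0$ for some $\Delta\subset N\setminus D$.

Take a compact connected set $K$ whose interior contains $K_0$, $\Delta$, $\Delta_0$, a path joining these two balls in $N\setminus D$, and also $D$ in the first case or $L$ in the second. For large $i$, the mappings $\psi_i$ of Lemma~\ref{punct} have degree at least $1$ over $\Delta$, and therefore over $\Delta_0$.

If $J_f$ is integrable, we obtain
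$$
1\leq\mu(Q,\Delta_0)\leq C\int_QJ_f ,
$$
where $C$ depends only on $\Delta_0$. This is false for small $Q$.

Suppose instead that (D2) fails for $K_0$. If $D$ is a ball, fill the outer boundary sphere of $\psi_i$ inside $D$. The result has positive degree over $\Delta$, hence over all of $K\supset K_0$. If $D=N\setminus\inter L$, then all boundary spheres of $\psi_i$ already miss $L$, and $\psi_i$ has positive degree over $L\supset K_0$. In either case we have a mapping as in (D2) for $K_0$. This contradiction proves \eqref{max}.

Let $x$ be any point of the chart. Apply Lemma~\ref{grid} to a good box around $x$, and take the union of the small boxes that contain $x$. Letting $\eta\to0$, we obtain good boxes $Q_m$ shrinking to $x$, with $x\in\inter Q_m$ and $\osc_{\partial Q_m}f\to0$. Since $N$ is closed in $\R^\nu$, a subsequence of the sets $f(\partial Q_m)$ converges to a point $y\in N\cup\{\infty\}$. The sets $D$ provide arbitrarily small neighborhoods of $y$, so \eqref{max} shows that $f$ has essential limit $y$ at $x$. These limits define a continuous representative with values in $N\cup\{\infty\}$.

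At every point of the closed set $E=f^{-1}(\infty)$, the averages of $|f|\in W^{1,\alpha}_{\rm loc}$ over small balls tend to infinity. Thus $E$ has zero $\alpha$-capacity and Hausdorff dimension at most $n-\alpha<1$, see \cite[Chapter~4]{EG}.

It remains to show that $N$ has a spherical end if $E\neq\emptyset$. Let $B$ be any ball in the chart that meets $E$, with $\partial B\cap E=\emptyset$. Such balls exist because $\mathcal H^1(E)=0$, and $f\colon\overline B\setminus E\to N$ is proper. We claim that for each closed coordinate ball $\Delta$ missing $f(\partial B)$,
\begin{equation}\label{last}
\text{the degree of $f|_{B\setminus E}$ over $\Delta$ equals }\mu(B,\Delta).
\end{equation}
Indeed, extend $F=\theta_\Delta\circ f$ by its constant value to $E$ and to a box containing $\overline B$ in its interior. Then $F$ is continuous and belongs to $W^{1,P}$. Let $u_i$ be its Lipschitz approximations from Lemma~\ref{trunc}. Every point lies within $o(1/t_i)$ of a point where $u_i=F$, so $u_i\to F$ uniformly. For large $i$, also $u_i=F$ on the boundary of the box. Hence $u_i/|u_i|$ has the same degree as $F$, and the computation \eqref{deg} gives \eqref{last}.

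In particular, all these degrees are non-negative. Let $K$ be the compact union of $f(\partial B)$ with the bounded components of its complement. The function $\dist(f,K)$ vanishes on $\partial B$ and is unbounded in $B$. As before, it follows that $\mu(B,\Delta)>0$ for some $\Delta\subset N\setminus K$. So the degree is positive over an unbounded component of $N\setminus f(\partial B)$.

This holds for all such balls $B$. The restriction of $f$ to any one of them therefore satisfies Definition~\ref{DE}. This completes the proof of Theorem~\ref{TB}, and with it the proof of Theorem~\ref{TA}. \qed

\end{document}
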